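\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\x}{\bar{x}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Saturation and reflective symmetry]{Saturation for skew Schur polynomials in reciprocal variables and for quivers with reflective symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayyer and Fischer proved that for certain self-complementary skew shapes, the skew Schur polynomial in $n$ variables and their reciprocals is a product of two classical group characters. For an arbitrary shape, we ask which irreducible characters occur in this specialization. We show that the Schur Laurent polynomials that occur are exactly those permitted by parity and by linear inequalities. We prove the same for symplectic characters in several cases, among them straight shapes with distinct parts in every rank. The multiplicities involved count semi-invariants of quivers with reflective symmetry, and our main theorem concerns such quivers in general. For acyclic quivers with no fixed vertex and with alternating forms on the fixed arrows, it determines exactly when saturation holds, with no saturation factor, for all dimensions and all highest weights. The answer is the odd cycle condition of matching theory. This extends the saturation theorems of Knutson--Tao and Derksen--Weyman, and it contains Min's theorem on Newell--Littlewood numbers as the case of a triangle. The proof spreads out a fractional solution until it is half-integral, and then removes the odd cycles in pairs by means of non-split extensions.
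\end{abstract}

\maketitle

\section{Introduction}

Restricting a representation of $GL_{2n}(\C)$ to a symplectic or orthogonal subgroup amounts to evaluating its character at $x_1,\x_1,\ldots,x_n,\x_n$, where $\x=x^{-1}$. For a \emph{skew Schur polynomial} $s_{\lambda/\mu}$, the result is sometimes a product. Extending work of Ciucu and Krattenthaler \cite{CiuKra09} and of Ayyer and Behrend \cite{AyyBeh19}, Ayyer and Fischer \cite{AyyFis20} showed that for two families of self-complementary skew shapes it is a product of two skew characters of classical groups. They derived this from Ciucu's theorem on graphs with reflective symmetry \cite{Ciu97}, and they asked for the representation theory behind it.

The first representation-theoretic question about this specialization makes sense for every shape: what are its irreducible constituents? Write
\begin{equation}
\label{expansions}
s_{\lambda/\mu}(x_1,\x_1,\ldots,x_n,\x_n)=\sum_{\nu} a_{\lambda/\mu,\nu}\, s_\nu(x_1,\ldots,x_n)=\sum_{\nu} b_{\lambda/\mu,\nu}\, sp_\nu(x_1,\ldots,x_n).
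\end{equation}
In the first sum, $\nu$ is a weakly decreasing sequence of $n$ integers and $s_\nu$ is the corresponding irreducible character of $GL_n(\C)$. In the second, $\nu$ is a partition with at most $n$ parts and $sp_\nu$ is the corresponding irreducible character of $Sp_{2n}(\C)$. Both coefficients vanish unless $|\lambda|+|\mu|+|\nu|$ is even. The triples for which a coefficient becomes positive after all three are multiplied by some integer $k\ge1$ are the lattice points of a rational polyhedral cone. We prove that in the following cases nothing else is required.

\begin{thm}
\label{thm:schur}
Let $n$ and $k$ be positive integers, and suppose that $|\lambda|+|\mu|+|\nu|$ is even.
\begin{enumerate}
\item \label{part1} If $a_{k\lambda/k\mu,k\nu}>0$, then $a_{\lambda/\mu,\nu}>0$.
\item \label{part2} Suppose that $\nu=0$ or that $\lambda$ has at most $n$ non-zero parts. If $b_{k\lambda/k\mu,k\nu}>0$, then $b_{\lambda/\mu,\nu}>0$.
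\item \label{part3} Suppose that $\mu=0$ and that $\lambda=(\lambda_1>\lambda_2>\dots>\lambda_{2n})$. If $b_{k\lambda,k\nu}>0$, then $b_{\lambda,\nu}>0$.
\end{enumerate}
\end{thm}

Statements of this kind are called \emph{saturation theorems}, after the theorem of Knutson and Tao \cite{KnuTao99} on Littlewood--Richardson coefficients. For the restriction from $GL_{2n}$ to $Sp_{2n}$, Pasquier and Ressayre \cite{PasRes13} established saturation for $n\le5$; see also \cite{Fei26}. For straight shapes, $a_{\lambda,\nu}$ is a Newell--Littlewood number, so this case of part (\ref{part1}) is due to Min \cite{Min24}.

The first two parts are instances of a much more general result, which is the main theorem of this paper. To state it, we use the following notions.
\begin{itemize}
\item A \emph{network} $\Gamma$ consists of finitely many \emph{nodes}, \emph{edges} and \emph{loops}. An edge has two ends $(x,\eps)$ and $(y,\eta)$, where $x,y$ are nodes, possibly equal, and $\eps,\eta$ are signs. A loop has a single end $(x,\eps)$.
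\item The \emph{double} of $\Gamma$ is the quiver with two vertices $x^+,x^-$ for each node, two arrows $x^{-\eps}\to y^{\eta}$ and $y^{-\eta}\to x^{\eps}$ for each edge, and one arrow $x^{-\eps}\to x^{\eps}$ for each loop. Exchanging $x^+$ and $x^-$ is a reflective symmetry that reverses the arrows. We always assume that the double has no oriented cycle.
\item A \emph{datum} $\beta$ consists of an integer $n_x\ge0$ for each node, and of finitely many \emph{terminals}. A terminal is a node $x$ together with a multiset $\lambda$ of $n_x$ integers, its \emph{labels}. We call $\beta$ \emph{even} or \emph{odd} according to the sum of all labels. The datum $k\beta$ is obtained by multiplying all labels by $k$.
\end{itemize}
Let $V_x^+=\C^{n_x}$, let $V_x^-$ be its dual, and let $V_{x,\lambda}$ be the irreducible $GL_{n_x}$-module whose highest weight is the decreasing arrangement of $\lambda$. We put $G=\prod_x GL_{n_x}$ and
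\begin{equation}
\label{mult}
R=\bigoplus_{\text{edges}}V_x^\eps\otimes V_y^\eta\ \oplus\ \bigoplus_{\text{loops}}\Lambda^2V_x^\eps,
\qquad
m(\beta)=\dim\Big(\Sym R\otimes\bigotimes_{\text{terminals}}V_{x,\lambda}\Big)^G .
\end{equation}
The space $R$ is the space of orthogonal representations of the double, in the sense of Derksen and Weyman \cite{DerWey02}. The action of $-1\in G$ shows that $m(\beta)=0$ for odd $\beta$. We say that $\Gamma$ is \emph{saturated} if $m(k\beta)>0$ implies $m(\beta)>0$ for every even datum $\beta$ and every $k\ge1$. Finally, a non-empty set $A$ of nodes is \emph{twisted} if the vertices $x^\pm$, $x\in A$, span a connected subgraph of the double.

\begin{thm}
\label{thm:main}
A network is saturated if and only if any two twisted sets of nodes intersect or are joined by an edge.
\end{thm}

If there is no twisted set, then $\Gamma$ is an ordinary quiver and this is the saturation theorem of Derksen and Weyman \cite{DerWey00}. For symmetric quivers, Sam \cite{Sam12} proved saturation up to a factor of two, in analogy with the theorem of Belkale and Kumar \cite{BelKum10} on symplectic and odd orthogonal groups. Min \cite{Min24} removed this factor for Newell--Littlewood numbers, where $\Gamma$ is a triangle with one terminal at each node, using honeycombs on a M\"obius strip. Saturation for tensor products of the even spin groups was obtained recently in \cite{Ope26}; we do not use that result. If all signs are $+$ and all $n_x$ are at most $1$, then the condition in Theorem~\ref{thm:main} is the \emph{odd cycle condition} of Fulkerson, Hoffman and McAndrew \cite{FulHofMcA65}, which characterizes the graphs with a normal edge ring \cite{OhsHib98,SimVasVil98}. The theorem says that the same condition governs all dimensions and all highest weights.

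Complete graphs satisfy the condition, and so Min's theorem extends to any number of factors, which may include skew Schur polynomials.

\begin{cor}
\label{cor:products}
Consider a product of polynomials $s_{\lambda^i/\mu^i}(x_1,\x_1,\ldots,x_n,\x_n)$ and of characters $sp_{\nu^j}(x_1,\ldots,x_n)$. Suppose that the sizes of all partitions involved have an even sum, and that the $\lambda^i$ and $\nu^j$ have at most $n$ non-zero parts in total. If the trivial character of $Sp_{2n}(\C)$ occurs after all partitions are multiplied by some $k\ge1$, then it occurs in the product itself.
\end{cor}

The proof of Theorem~\ref{thm:main} uses the Knutson--Tao theorem at each node and varies only the partitions carried by the edges and loops. Passing to an extremal solution is in the spirit of the largest lifts of \cite{KnuTao99}, and the outcome resembles a vertex of a fractional matching polytope \cite{Bal65}. The idea of removing odd cycles in pairs comes from \cite{FulHofMcA65} and \cite{Min24}. The new step is to show that two odd cycles can be removed by a single non-split extension whenever the Cartan form of the double pairs them negatively.

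We do not give a representation-theoretic proof of the factorizations in \cite{AyyFis20} themselves. Nor does our argument cover the coefficients $b_{\lambda/\mu,\nu}$ outside the cases listed in Theorem~\ref{thm:schur}; see Remark~\ref{rem:limits}.

\subsection*{Structure of the paper}
In Section~\ref{sec:spaces}, we express the positivity of $m(\beta)$ in terms of semistable filtered vector spaces. In Section~\ref{sec:spreading}, we pass to half-integral solutions and round their odd components up to a unit defect. Two such defects are cancelled in Section~\ref{sec:merging}. In Section~\ref{sec:doubling}, we use the root system of the double to prove Theorem~\ref{thm:main}, and we deduce Corollary~\ref{cor:products} and the first two parts of Theorem~\ref{thm:schur}. The third part is proved in Section~\ref{sec:symplectic}.

\subsection*{Conventions}
Vector spaces are complex and finite-dimensional. Partitions may have zero parts, and $|\nu|$ is the sum of the entries of $\nu$. Half-integers are the elements of $\frac12+\Z$. If two data have their terminals at the same nodes, then their \emph{union} $\beta\cup\beta'$ is formed by adding the dimensions and uniting the multisets of labels of corresponding terminals.

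\section{Interpretations of the multiplicities in terms of weighted spaces}
\label{sec:spaces}

\subsection{A single node}

\begin{defi}[Weighted spaces]
Fix a finite set of \emph{legs}. A \emph{weighted space} is a vector space $Y$ with one basis for each leg and a real \emph{label} $\theta_p$ for each basis vector $b_p$. The indices $p$ are called \emph{rows}. Each leg defines a decreasing filtration, in which $F_{\ge t}$ is spanned by its basis vectors of label at least $t$. The \emph{degree} of a subspace $U$ is
\begin{equation}
\theta(U)=\sum_{\text{legs}}\ \sum_t\ t\,\dim\big((U\cap F_{\ge t})/(U\cap F_{>t})\big).
\end{equation}
The space $Y$ is \emph{semistable} if $\theta(Y)=0$ and $\theta(U)\le0$ for all $U$. It is \emph{stable} if in addition $Y\ne0$ and $\theta(U)<0$ for all $U\neq0,Y$.
\end{defi}

We collect some elementary properties. By Gaussian elimination,
\begin{equation}
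\label{minformula}
\theta(U)=\min_I\ \sum_{p\in I}\theta_p,
\end{equation}
where $I$ runs over the sets of rows such that, in each leg, the coordinates indexed by $I$ form a basis of $U^*$. This family of sets does not depend on the labels, and only finitely many families occur. Thus a stable space remains stable under small changes of the labels that preserve their sum.

Subspaces and quotients inherit filtrations, and we make them weighted spaces by choosing adapted bases. If $N\subseteq Y$ and $\bar U$ is the image of $U$ in $Y/N$, then
\begin{equation}
\label{subadd}
\theta(U)\le\theta(U\cap N)+\theta(\bar U).
\end{equation}
Equality holds if and only if, for each leg and each $t$, the space $U\cap F_{\ge t}$ maps onto the corresponding step of the filtration of $\bar U\subseteq Y/N$. In particular, extensions and direct sums of semistable spaces are semistable.

If $Y$ is semistable and $\theta(N)=0$, then $N$ and $Y/N$ are semistable. Replacing $Y$ by $N\oplus Y/N$ and repeating, we obtain a direct sum of stable spaces with the same labels as $Y$. As usual, a non-zero map between stable spaces that respects all filtrations is an isomorphism of filtered spaces.

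The next result combines the Hilbert--Mumford criterion, as used by Klyachko \cite{Kly98}, with the saturation theorem for $GL_n$ for any number of factors; see \cite{DerWey00,Ful00}.

\begin{thm}[\cite{Kly98,KnuTao99}]
\label{thm:KT}
Let a multiset of $n$ integers be given for each leg. There is a semistable weighted space with these labels if and only if the tensor product of the corresponding irreducible $GL_n$-modules contains a non-zero invariant.
\end{thm}

\subsection{Networks}
A node $x$ of a network has one leg for each terminal at $x$ and one for each end of an edge or loop at $x$.

\begin{defi}[Solutions]
A \emph{solution} for a datum $\beta$ assigns to each edge and loop a finite list of positive real numbers, its \emph{variables}. It also assigns to each node $x$ a semistable weighted space of dimension $n_x$ with the following labels.
\begin{itemize}
\item The leg of a terminal carries the labels of that terminal.
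\item A variable $t$ of an edge has one row of label $\eps t$ at the end $(x,\eps)$ and one row of label $\eta t$ at the end $(y,\eta)$.
\item A variable $t$ of a loop has two rows of label $\eps t$ at the end $(x,\eps)$.
\item All remaining rows have label $0$. We call them \emph{idle}.
\end{itemize}
A solution is \emph{integral} if all variables are integers. A datum is \emph{feasible} if it has a solution.
\end{defi}

Every variable thus has exactly two rows, each with a sign. A variable that is lowered to $0$ is discarded, and its rows become idle. The direct sum of solutions for $\beta$ and $\beta'$ is a solution for $\beta\cup\beta'$.

\begin{prop}
\label{prop:solutions}
We have $m(\beta)>0$ if and only if $\beta$ has an integral solution, and $m(k\beta)>0$ for some $k\ge1$ if and only if $\beta$ is feasible. For a feasible datum, the sum of the squares of the variables attains a maximum on the set of solutions.
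\end{prop}

\begin{proof}
By the formulas of Cauchy and Littlewood, $\Sym(V\otimes W)=\bigoplus_\alpha S_\alpha V\otimes S_\alpha W$, and $\Sym\Lambda^2V$ is the sum of the $S_\alpha V$ over the partitions $\alpha=(t_1,t_1,t_2,t_2,\ldots)$. Substituting in \eqref{mult} and applying Theorem~\ref{thm:KT} at each node gives the first assertion.

Pad the lists of variables with zeros to a fixed length. By \eqref{minformula}, the lists that occur in solutions form a finite union of closed rational polyhedra. This gives the second assertion. The equations $\theta(Y)=0$ at the nodes say that the sums of the variables define a non-negative flow on the double with prescribed sources and sinks. As the double has no oriented cycle, the polyhedra are bounded.
\end{proof}

\section{Spreading the weights}
\label{sec:spreading}

A solution is \emph{split} if the space at each node is a direct sum of stable spaces, which we call \emph{blocks}. Every solution can be made split without changing the variables. Each block $Y$ gives a \emph{block equation} $\theta(Y)=0$, which states that a signed sum of variables equals a given integer. A split solution is \emph{rigid} if the block equations determine the variables uniquely.

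\begin{defi}[The graph of a split solution]
The vertices of the graph are the blocks, and each variable joins the two blocks that contain its rows. The blocks of a connected component $K$ form a solution for a datum $\beta_K$. We call $K$ \emph{odd} if it has the following properties.
\begin{itemize}
\item It contains exactly one cycle, possibly of length one or two.
\item An odd number of the variables on the cycle have two rows of the same sign.
\item The variables on the cycle are half-integers, and the others are integers.
\end{itemize}
\end{defi}

\begin{lem}
\label{lem:rigid}
Every feasible datum has a rigid solution. If $K$ is a component of a rigid solution, then either $K$ is integral and $\beta_K$ is even, or $K$ and $\beta_K$ are odd.
\end{lem}

\begin{proof}
Take a split solution that maximizes the sum of the squares of the variables. If the homogeneous block equations had a non-zero solution, we could add or subtract a small multiple of it, and all blocks would remain stable. One of these two changes increases the sum of squares. Hence the solution is rigid.

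A component of a rigid solution has at most as many variables as blocks, so it is a tree or has exactly one cycle. Removing leaves one at a time, we see that all variables outside the cycle are integers.

Suppose that there is a cycle. Change the label of one of its rows, and propagate this change around the cycle so that the two changes in each block cancel. The change returns with the factor $(-1)^r$, where $r$ counts the variables on the cycle whose rows have the same sign. By rigidity, $r$ is odd. The block equations now show that $2t\in\Z$ for each variable $t$ on the cycle, and that these variables are congruent to each other modulo $\Z$.

Finally, add all block equations of $K$. The sum of the labels of $\beta_K$ is then a sum of terms $\pm2t$, one for each variable whose rows have the same sign. This gives its parity.
\end{proof}

An odd component cannot be made integral on its own. We show next that it can be rounded with a defect of one unit, at any block and with either sign.

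\begin{defi}[Positive and negative spaces]
A weighted space $Y$ with integer labels is \emph{positive} if $\theta(Y)=1$ and $\theta(U)\le0$ for all $U\ne Y$. It is \emph{negative} if $\theta(Y)=-1$ and $\theta(U)\le-1$ for all $U\neq0$.
\end{defi}

By \eqref{minformula}, a positive space becomes semistable when any one label is lowered by $1$, and a negative space becomes semistable when any one label is raised by $1$.

Let $Y$ be a block of an odd component. If $Y$ lies on the cycle, its \emph{entry rows} are its two rows on the cycle. Otherwise its only entry row is its row of the variable that leads towards the cycle. \emph{At least one of the two rows of each variable is an entry row.} Let $Y^+$ be obtained from $Y$ by raising the entry rows, by $\frac12$ each in the first case and by $1$ in the second. Let $Y^-$ be obtained by lowering them by the same amounts.

\begin{lem}
\label{lem:round}
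Let $Y$ be a block of an odd component $K$. Then $Y^+$ is positive and $Y^-$ is negative. For either sign, the variables of $K$ can be changed to non-negative integers in such a way that $Y$ becomes $Y^\pm$ and all other blocks remain semistable.
\end{lem}

\begin{proof}
Let $U\ne0,Y$, and let $I$ attain the minimum in \eqref{minformula}, so that the sum of the labels over $I$ is negative. After lowering, this sum is a negative integer. Raising increases it by $\frac12$ if it is a half-integer, and by at most $1$ if it is an integer. In both cases it remains at most $0$. This proves the first assertion. The same argument shows that a block on the cycle remains semistable if one of its entry rows is raised by $\frac12$ and the other is lowered by $\frac12$.

If $Y$ lies on the cycle, change one of its entry rows by $\pm\frac12$ and propagate the change around the cycle. Since $r$ is odd, the other entry row of $Y$ changes by the same amount, as required.

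Otherwise we use induction on the distance from the cycle. Let $t$ be the variable that joins $Y$ to the next block $Z$ towards the cycle. Change $t$ by $1$ so that $Y$ becomes $Y^\pm$. This changes one label of $Z$ by $1$ or by $-1$, and we compensate by applying the induction hypothesis to $Z^-$ or $Z^+$, respectively. Positive half-integers change by $\frac12$ and positive integers by at most $1$, so no variable becomes negative.
\end{proof}

\section{Merging two odd components}
\label{sec:merging}

For weighted spaces $P$ and $N$ with the same legs, put
\begin{equation}
e(P,N)=\#\{(p,q):\theta_p>\theta_q\}-\dim P\,\dim N,
\end{equation}
where $p$ runs over the rows of $P$, and $q$ runs over the rows of $N$ in the same leg as $p$.

\begin{lem}
\label{lem:extension}
If $P$ is positive, $N$ is negative and $e(P,N)>0$, then there is a semistable weighted space with the same labels as $P\oplus N$.
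\end{lem}

\begin{proof}
For each leg $l$, let $H_l\subseteq\Hom(P,N)$ consist of the maps that respect the filtrations of that leg. Its codimension is the number of pairs $(p,q)$ in that leg with $\theta_p>\theta_q$. Hence the diagonal map
\begin{equation}
\Hom(P,N)\longrightarrow\bigoplus_l\Hom(P,N)/H_l
\end{equation}
is not surjective. Choose maps $f_l$ that represent an element outside its image. In the leg $l$ of $P\oplus N$, replace each basis vector $b_p$ of $P$ by $b_p+f_l(b_p)$. The new weighted space contains $N$, with quotient $P$.

By \eqref{subadd}, a subspace $U$ of positive degree must be the graph of a map $f\colon P\to N$, and equality must hold in \eqref{subadd}. Equality means that $f-f_l\in H_l$ for all $l$, which we have excluded.
\end{proof}

For two data with their terminals at the same nodes, define
\begin{equation}
\label{form}
\langle\beta,\beta'\rangle=2\sum_x n_xn'_x-\sum_{\text{edges}}(n_xn'_y+n_yn'_x)-\sum_{\text{loops}}n_xn'_x-\sum_{\text{terminals}}\#\{(p,q):\lambda_p\ne\lambda'_q\}.
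\end{equation}

\begin{prop}
\label{prop:merge}
Let $K$ and $K'$ be odd components with $\langle\beta_K,\beta_{K'}\rangle<0$. Then $\beta_K\cup\beta_{K'}$ has an integral solution.
\end{prop}

\begin{proof}
Suppose first that $K$ has an idle row at one end of an edge and $K'$ has one at the other end, or that both have an idle row at the same loop. Make these two rows the rows of a new variable of value $1$. This changes one label in $K$ and one in $K'$ by $\pm1$. By Lemma~\ref{lem:round}, we can round each component with the opposite defect at the affected block, and we obtain an integral solution.

From now on we assume that there is no such pair of idle rows. Consider
\begin{equation}
E=\sum_{Y,Z}\big(e(Y^+,Z^-)+e(Z^+,Y^-)\big),
\end{equation}
where $Y$ is a block of $K$ and $Z$ is a block of $K'$ at the same node. We claim that $E\ge-\langle\beta_K,\beta_{K'}\rangle$.

Write $n_x$ and $n'_x$ for the dimensions of $\beta_K$ and $\beta_{K'}$. The products of dimensions contribute $-2\sum_xn_xn'_x$ to $E$. Now let $p$ be a row of $K$ and $q$ a row of $K'$ in the same leg. Passing to $Y^+$ never lowers a label, and passing to $Y^-$ never raises one. Therefore the pair $p,q$ is counted at least once in $E$ if $\theta_p\ne\theta_q$. It is counted twice if $\theta_p=\theta_q$ and one of the two rows is an entry row. We examine the three kinds of legs.

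A terminal contributes exactly the number of pairs with different labels.

For a loop, two variables of equal value, one in $K$ and one in $K'$, give four pairs of rows with equal labels. At least three of them contain an entry row. There is no pair of idle rows, so the loop contributes at least $n_xn'_x$.

For an edge, two variables of equal value give two pairs of rows, at least one of which contains an entry row. Let $u,v$ be the numbers of idle rows of $K$ at the two ends, and let $u',v'$ be those of $K'$. The two legs of the edge contribute at least
\begin{equation}
n_xn'_x+n_yn'_y-uu'-vv'=n_xn'_y+n_yn'_x-uv'-vu',
\end{equation}
where we have used $u-v=n_x-n_y$ and $u'-v'=n'_x-n'_y$. By our assumption, $uv'=vu'=0$.

Adding these contributions proves the claim. Hence $E>0$, and after possibly exchanging $K$ and $K'$ we have $e(Y^+,Z^-)>0$ for some $Y$ and $Z$. Round $K$ and $K'$ by Lemma~\ref{lem:round} so that $Y^+$ and $Z^-$ appear, and replace $Y^+\oplus Z^-$ by the semistable space of Lemma~\ref{lem:extension}.
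\end{proof}

\begin{example}
Let $\Gamma$ be a triangle with all signs $+$, with $n_x=2$ and with one terminal $\{-3,-1\}$ at each node. There is a rigid solution with six blocks of dimension one and two odd components. All variables equal $\frac32$ in the first component and $\frac12$ in the second. Let $Y$ and $Z$ be their blocks at one node. Lemma~\ref{lem:round}, applied to $Y^+$ and $Z^-$, changes the variables to $2,2,1$ and $0,0,1$. We have $e(Y^+,Z^-)=2-1>0$. In the resulting integral solution, the three edges carry the partitions $(2)$, $(2)$ and $(1,1)$. Indeed, $s_{(3,1)}$ occurs both in $s_{(2)}s_{(2)}$ and in $s_{(2)}s_{(1,1)}$.
\end{example}

Two equal components can be merged without an extension.

\begin{lem}
\label{lem:equal}
If $K$ is an odd component, then $\beta_K\cup\beta_K$ has an integral solution.
\end{lem}

\begin{proof}
Let $t$ be a variable on the cycle. Change one of its rows by $\frac12$, and propagate the change through all blocks of the cycle, so that the two changes in each block cancel. The blocks remain semistable, by the proof of Lemma~\ref{lem:round}. All variables other than $t$ become integers, while the two rows of $t$ now correspond to the values $t+\frac12$ and $t-\frac12$. Make the opposite changes in a second copy of $K$. The four rows of the two copies of $t$ can then be regrouped into two variables, of values $t+\frac12$ and $t-\frac12$.
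\end{proof}

\section{Doubling the network and a proof of Theorem~\ref{thm:main}}
\label{sec:doubling}

\subsection{Odd data as imaginary roots}
Fix a datum $\beta$. We enlarge the double of $\Gamma$ to a quiver $Q$ as follows. For each terminal at a node $x$, with distinct labels $c_1>\dots>c_r$, we attach at $x^+$ a path with $r-1$ vertices, directed towards $x^+$. We attach its mirror image at $x^-$.

Whenever $\beta=\gamma\cup\gamma'$, the datum $\gamma$ defines a dimension vector $d(\gamma)$ of $Q$ that is invariant under the reflection. Its entry at $x^\pm$ is the dimension of $\gamma$ at $x$. Its entry at the $i$-th vertex of either path, counted from the free end, is the number of labels of $\gamma$ that are at least $c_i$. The vector $d(\gamma)$ determines $\gamma$. For the Cartan form $(d,d')=2\sum_id_id'_i-\sum_{i\to j}(d_id'_j+d_jd'_i)$, summation by parts along the paths gives
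\begin{equation}
\label{cartan}
(d(\gamma_1),d(\gamma_2))=2\langle\gamma_1,\gamma_2\rangle .
\end{equation}

We use the following facts. The dimension vector $d$ of an indecomposable representation of $Q$ is a positive root, and it is an imaginary root if $(d,d)\le0$ \cite{Kac80}. Positive imaginary roots have connected support and are permuted by the Weyl group \cite[Chapters 1 and 5]{Kac90}. A \emph{Schur root} is the dimension vector of a representation with endomorphism ring $\C$. If $d$ is a Schur root with $(d,d)=0$, then a general representation of dimension $kd$ is a sum of $k$ indecomposable representations of dimension $d$ \cite[Theorem~3.8]{Sch92}. Consequently, two proportional Schur roots of norm zero are equal.

We call a feasible datum \emph{primitive} if it is not the union of two feasible data of positive total dimension.

\begin{lem}
\label{lem:root}
If $\gamma$ is odd and primitive, then $d(\gamma)$ is an imaginary Schur root.
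\end{lem}

\begin{proof}
Form $G$ and $R$ for the datum $\gamma$. Let $X$ be the product of $R$ with the partial flag varieties that parametrize the filtrations of the terminals. The labels define an ample line bundle on $X$, and $m(k\gamma)$ is the dimension of the space of invariant sections of its $k$-th power. Since $\gamma$ is feasible, $X$ has a semistable point $z$ whose orbit is closed in the semistable locus. The stabilizer $G_z$ is reductive.

Let $g\in G_z$ be semisimple, and group its eigenspaces according to the sets $\{c,c^{-1}\}$ of eigenvalues. This writes $z$ as a direct sum. Restricting an invariant section that does not vanish at $z$ shows that the data of the summands are feasible. Hence only one set $\{c,c^{-1}\}$ occurs.

If $c\ne\pm1$, then $z$ is fixed by the one-parameter subgroup with weights $1$ and $-1$ on the two eigenspaces. This subgroup acts trivially on the fibre at $z$, so the labels of the two eigenspaces have the same sum. Then $\gamma$ would be even. We conclude that $G_z=\{\pm1\}$, so that $z$ is stable and
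\begin{equation}
0\ge\dim G-\dim X=\frac12\langle\gamma,\gamma\rangle+\frac12\sum_{\text{loops}}n_x .
\end{equation}
In particular, $\langle\gamma,\gamma\rangle\le0$.

The point $z$ defines a representation of the double on $M=\bigoplus_x(V_x^+\oplus V_x^-)$. The terminals give filtrations of the $V_x^+$, and dual filtrations, with negated labels, of the $V_x^-$. Let $\theta$ be the degree with respect to these filtrations. Together these data form a representation of $Q$ of dimension $d(\gamma)$. Its endomorphism ring $\End M$ consists of the endomorphisms of the representation of the double that respect the filtrations.

This ring is closed under taking adjoints for the natural symmetric form on $M$. Its skew-adjoint elements form the Lie algebra of $G_z$, which is zero. So all elements are self-adjoint, and the ring is commutative. An idempotent $T$ gives $1-2T\in G_z$, so $T$ is $0$ or $1$.

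Suppose that $T\ne0$ and $T^2=0$. Then the image $W$ of $T$ is an isotropic subrepresentation, and $T$ induces a bijection $M/W^\perp\to W$ that respects the filtrations. Therefore $\theta(W)\ge\theta(M/W^\perp)=-\theta(W)$. On the other hand, the filtration $W\subseteq W^\perp\subseteq M$ comes from a one-parameter subgroup of $G$ under which $z$ has a limit in $X$. As $z$ is stable, the Hilbert--Mumford criterion gives $\theta(W)<0$, a contradiction. Thus $\End M=\C$.
\end{proof}

\begin{lem}
\label{lem:negative}
Suppose that any two twisted sets intersect or are joined by an edge. If $\beta=\gamma\cup\gamma'$, where $\gamma$ and $\gamma'$ are odd and primitive, then $\langle\gamma,\gamma'\rangle<0$ or $\gamma=\gamma'$.
\end{lem}

\begin{proof}
Put $d=d(\gamma)$ and $d'=d(\gamma')$. Write $i^*$ for the mirror image of a vertex $i$, and $\alpha_i$ for the simple roots.

Suppose that $(d,\alpha_i)>0$. As $d_i=d_{i^*}$, there is at most one arrow between $i$ and $i^*$. The group generated by the two simple reflections at $i$ and $i^*$ is then finite. Its longest element commutes with the reflective symmetry and lowers the height of $d$. We apply this element to both $d$ and $d'$, and repeat. By Lemma~\ref{lem:root} the vectors stay positive, so the process ends. Thus we may assume that $(d,\alpha_i)\le0$ for all $i$, and that $d$ and $d'$ are symmetric positive imaginary roots.

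Their supports $A$ and $A'$ are connected and symmetric. Each of them therefore meets the double of $\Gamma$ in the vertices of a twisted set. Hence $A$ and $A'$ intersect or are adjacent.

We have $(d,d')=\sum_id'_i(d,\alpha_i)\le0$. Suppose that equality holds, so that $(d,\alpha_i)=0$ for all $i\in A'$. A vertex outside $A$ and adjacent to $A$ has $(d,\alpha_i)<0$. Since $A'$ is connected, it follows that $A'\subseteq A$.

The restriction of $d$ to $A'$ is a positive vector that pairs non-negatively with all $\alpha_i$, $i\in A'$. By \cite[Theorem~4.3]{Kac90}, the graph $A'$ is of finite or affine type, and in the affine case all these pairings vanish. Finite type is excluded because $(d',d')\le0$. Hence no vertex of $A\setminus A'$ is adjacent to $A'$, so that $A=A'$. Both $d$ and $d'$ are then multiples of the null root of this affine graph. The original vectors $d(\gamma)$ and $d(\gamma')$ are thus proportional Schur roots of norm zero, and so $\gamma=\gamma'$. In view of \eqref{cartan}, this proves the lemma.
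\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Assume that any two twisted sets intersect or are joined by an edge. By Proposition~\ref{prop:solutions}, we have to show that every even feasible datum has an integral solution. Let $\beta$ be a counterexample of minimal total dimension. It is not the union of two even feasible data of smaller dimension.

Take a rigid solution for $\beta$. By Lemma~\ref{lem:rigid}, it has at least two odd components $K$ and $K'$. By minimality there are no further components, so $\beta=\beta_K\cup\beta_{K'}$. If $\beta_K$ were not primitive, we could write $\beta_K=\gamma\cup\gamma'$ with $\gamma$ even and both parts feasible and non-zero. Then $\beta=\gamma\cup(\gamma'\cup\beta_{K'})$ would contradict minimality. So $\beta_K$ is primitive, and so is $\beta_{K'}$. By Lemma~\ref{lem:negative}, either Proposition~\ref{prop:merge} or Lemma~\ref{lem:equal} provides an integral solution, which is a contradiction.

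For the converse, we first show that each twisted set supports an odd datum $\gamma$ with $m(2\gamma)>0$. Such a set contains a loop, or a cycle in which an odd number of edges have two ends of the same sign.

For a loop with end $(x,\eps)$, take $n_x=2$ and three terminals with labels $\{0,-\eps\}$. This works because $(\Sym^2\C^2)^{\otimes3}$ has an $SL_2$-invariant. For a cycle, take $n_x=1$ at its nodes and give each of its edges the variable $\frac12$. At each of these nodes, add one terminal whose label makes the degree zero. These labels are integers, and their sum is odd. In both cases all other dimensions are zero.

Now let $\gamma$ and $\gamma'$ be such data on two twisted sets that are disjoint and not joined by an edge. Then $m(k\gamma\cup k\gamma')=m(k\gamma)\,m(k\gamma')$, which is zero for $k=1$ and positive for $k=2$. As $\gamma\cup\gamma'$ is even, $\Gamma$ is not saturated. \qed

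\subsection{Proofs of Theorem~\ref{thm:schur}(\ref{part1}), (\ref{part2}) and of Corollary~\ref{cor:products}}
To a skew shape $\lambda/\mu$ we associate a node $y$ with two terminals, with labels $\mu$ and $-\lambda$. Its dimension is at least the number of non-zero parts of $\lambda$. By the Cauchy formula, $s_{\lambda/\mu}$ is the character of $GL(W)$ on
\begin{equation}
\big(\Sym(V_y^+\otimes W)\otimes V_{y,\mu}\otimes V_{y,-\lambda}\big)^{GL_{n_y}}.
\end{equation}

For part (\ref{part1}), add a node $x$ of dimension $n$ with the terminal $-\nu$, and join $(y,+)$ to both $(x,+)$ and $(x,-)$. Then $m(\beta)=a_{\lambda/\mu,\nu}$. The only twisted set is $\{x,y\}$.

For part (\ref{part2}) with $\nu=0$, recall that $S_\alpha\C^{2n}$ has an $Sp_{2n}$-invariant exactly when all columns of $\alpha$ have even length, and that this invariant is then unique up to a scalar. So we add a node $x$ of dimension $2n$, an edge from $(y,+)$ to $(x,+)$, and a loop at $(x,-)$. Every twisted set contains $x$. If instead $\lambda$ has at most $n$ non-zero parts, we use the single node $y$ with $n_y=n$, a third terminal $\nu$, and a loop at $(y,+)$. Then $m(\beta)=b_{\lambda/\mu,\nu}$ by Littlewood's restriction rule.

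For the corollary, we use Littlewood's identity
\begin{equation}
\prod_{i=1}^{n}\prod_{j=1}^{r}\frac1{(1-x_iz_j)(1-\x_iz_j)}=\prod_{1\le j<l\le r}\frac1{1-z_jz_l}\ \sum_\nu sp_\nu(x)\,s_\nu(z),\qquad r\le n;
\end{equation}
see \cite{Sun90}. Apply it to one set of variables $z$ for each factor, and then to the union of these sets. It shows that the multiplicity of the trivial character is $m(\beta)$ for the following network, in which all signs are $+$. Each skew shape gives a node as above, with a loop. Each $\nu^j$ gives a node with the terminal $-\nu^j$. Any two nodes are joined by an edge.

In all cases the double is acyclic, and multiplying the partitions by $k$ replaces $\beta$ by $k\beta$. Theorem~\ref{thm:main} therefore applies. \qed

\section{The symplectic case: Proof of Theorem~\ref{thm:schur}(\ref{part3})}
\label{sec:symplectic}

When $\lambda$ has more than $n$ non-zero parts, Littlewood's rule has to be replaced by Sundaram's. There is still a single node with a loop, but two of its filtrations must now be in special position. We show that this constraint disappears at a suitable extremal solution.

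\subsection{Sundaram's rule}
Put $\Phi_j=n+\lfloor j/2\rfloor$. Let $c^\lambda_{\nu\delta}(\Phi)$ be the number of Littlewood--Richardson tableaux of shape $\lambda/\nu$ and content $\delta$ in which each entry $j$ lies in the first $\Phi_j$ rows. We use three known results; see also \cite{SatTor25} for Sundaram's rule in terms of flagged hives.

\begin{thm}
\label{thm:flagged}
Let $\lambda$ and $\delta$ have at most $2n$ parts, and let $\nu$ have at most $n$ parts.
\begin{enumerate}
\item \cite{Sun90} The coefficient $b_{\lambda,\nu}$ is the sum of the $c^\lambda_{\nu\delta}(\Phi)$ over all partitions $\delta=(t_1,t_1,\ldots,t_n,t_n)$.
\item \cite{Kum88,KusRagVis21a,PosSta09} Let $X_\Phi$ be the variety of pairs of complete flags $(F,F')$ in $\C^{2n}$ with $F_j\subseteq F'_{\Phi_j}$ for all $j$. Then $c^\lambda_{\nu\delta}(\Phi)$ is the multiplicity of $S_\lambda\C^{2n}$ in the Kostant--Kumar module dual to the sections on $X_\Phi$ of the line bundle given by $(\delta,\nu)$.
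\item \cite{KunRagSatVis24,KusRagVis21b} If $c^{k\lambda}_{k\nu,k\delta}(\Phi)>0$ for some $k\ge1$, then $c^\lambda_{\nu\delta}(\Phi)>0$.
\end{enumerate}
\end{thm}

\begin{defi}[Symplectic solutions]
A \emph{symplectic solution} is a semistable weighted space $Y$ of dimension $2n$ with three legs. The first has the labels $-\lambda_i$. The second has the labels $\nu_i$, padded with zeros. The third has the labels $t_1,t_1,\ldots,t_n,t_n$, for real \emph{variables} $t_i$ of any sign. Let $S$ be spanned by the basis vectors of positive label in the second leg, and let $F$ be the filtration of the third leg. We require
\begin{equation}
\label{admissible}
\dim\big(S/(S\cap F_{>\tau})\big)\le\tfrac12\dim(Y/F_{>\tau})\qquad\text{for all real }\tau .
\end{equation}
\end{defi}

Two filtrations always admit a common adapted basis. We therefore assume that the second and third legs have the same basis, and from now on a row means a row of this basis. A row is \emph{coloured} if its label in the second leg is positive. A variable is \emph{empty}, \emph{mixed} or \emph{full} if it has zero, one or two coloured rows. Condition \eqref{admissible} says that, for each $\tau$, the variables of value at most $\tau$ include at least as many empty ones as full ones.

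\begin{lem}
\label{lem:sundaram}
We have $b_{\lambda,\nu}>0$ if and only if there is a symplectic solution with integer variables.
\end{lem}

\begin{proof}
Adding a constant to all $\lambda_i$ and $t_i$ affects neither $b_{\lambda,\nu}$ nor semistability, so we may take the $t_i$ to be non-negative. By Theorem~\ref{thm:flagged} and the Hilbert--Mumford criterion, it is enough to show that \eqref{admissible} holds exactly when the two filtrations can be refined to a point of $X_\Phi$.

If $\dim F_{>\tau}=j$, then \eqref{admissible} reads $\dim(S+F_j)\le n+j/2$. This holds on $X_\Phi$ because $S\subseteq F'_n$.

Conversely, order the rows by decreasing label in the third leg, with the coloured rows first among equal labels. This defines a complete flag $F$. Along a run of equal labels, $\dim(S+F_j)-j/2$ first decreases and then increases. Hence $\dim(S+F_j)\le\Phi_j$ for all $j$. Let $F'$ refine the second filtration on $S$ and continue with the spaces $S+F_j$. Then $(F,F')\in X_\Phi$.
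\end{proof}

Condition \eqref{admissible} is closed, and passing from $Y$ to $N\oplus Y/N$ is a limit under a one-parameter subgroup. Hence a symplectic solution can be made split without changing the variables. The variables are at most $\lambda_1$, as we see from the degrees of lines, and their sum is fixed. As in Proposition~\ref{prop:solutions}, the sum $\sum t_i^2$ therefore attains a maximum if a symplectic solution exists.

\subsection{Removing the full variables}

\begin{lem}
\label{lem:nofull}
Suppose that the $\lambda_i$ are distinct and that a symplectic solution exists. Then there is a rigid symplectic solution with no full variable.
\end{lem}

\begin{proof}
Among the split symplectic solutions that maximize $\sum t_i^2$, choose one with as few full variables as possible. Its blocks are pairwise non-isomorphic, since the $\lambda_i$ are distinct.

Suppose that there is a full variable, and let $t$ be a smallest one, with rows $p_1,p_2$. By \eqref{admissible} there is an empty variable $s\le t$, with rows $q_1,q_2$. If $s$ and $t$ are turned into mixed variables, of any values, then \eqref{admissible} still holds. If $s=t$, we can do this by regrouping the four rows, contrary to our choice. So $s<t$.

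Suppose that some $p=p_i$ and $q=q_j$ lie in the same block. In the third leg only, replace $b_p$ by $b_p+\epsilon b_q$. For small $\epsilon\ne0$ the block remains stable. A new common basis contains $b_p+\epsilon b_q$ as an uncoloured row of $t$, and $b_p$ as a coloured row of $s$. Both variables have become mixed, which is again contrary to our choice.

Let $P$ be the sum of the one or two blocks containing $p_1,p_2$, and let $N$ be the sum of those containing $q_1,q_2$. They have no block in common. In the third leg of $P\oplus N$, replace $b_{p_i}$ by $b_{p_i}+b_{q_1}+b_{q_2}$ for $i=1,2$. The new space $Y'$ is an extension with subspace $N$ and quotient $P$, so it is semistable. It has a common basis in which $t$ has the rows $b_{p_1}-b_{p_2}$ and $b_{p_1}+b_{q_1}+b_{q_2}$, and $s$ has the rows $b_{p_1}$ and $b_{q_1}$. Here we number $p_1,p_2$ so that the label of $p_1$ in the second leg is at least that of $p_2$. Thus both variables are mixed.

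Let $U\subseteq Y'$ have degree zero. By \eqref{subadd}, $U\cap N$ and the image $\bar U\subseteq P$ have degree zero. As the blocks are stable and pairwise non-isomorphic, both are sums of blocks. We claim that $\bar U=0$ or $U\supseteq N$.

Otherwise there are blocks $Y\subseteq\bar U$ and $Z\subseteq N$ with $Z\not\subseteq U$. Intersect $U$ with the preimage of $Y$, and divide by the other block of $N$ if there is one. This gives a complement of degree zero to $Z$ in the induced extension of $Y$ by $Z$. By the case of equality in \eqref{subadd}, this extension is isomorphic to $Y\oplus Z$ as a filtered space. But the dimension of $S\cap F_{\ge t}$ is smaller by one in the extension than in $Y\oplus Z$. This proves the claim.

Now replace $t$ by $t+\epsilon$ and $s$ by $s-\epsilon$ in $Y'$, for small $\epsilon>0$. Subspaces of negative degree keep negative degree. For a subspace $U$ of degree zero, \eqref{subadd} bounds the new degree by $0$ if $\bar U=0$, and by $-2\epsilon+2\epsilon=0$ if $U\supseteq N$. Together with the untouched blocks, we obtain a symplectic solution with a larger sum of squares. This contradiction shows that there is no full variable.

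Condition \eqref{admissible} now holds for all values of the variables. So the solution is rigid, by the first paragraph of the proof of Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:schur}(\ref{part3})}
Since $b_{k\lambda,k\nu}>0$, there is a symplectic solution for $\lambda$ and $\nu$. Choose it as in Lemma~\ref{lem:nofull}. The description of the components in Lemma~\ref{lem:rigid} and the rounding in Lemma~\ref{lem:round} apply to it, except that the signs of the variables no longer matter. Rounding does not change the colours. As $|\lambda|+|\nu|$ is even, the number of odd components is even. So it suffices to merge two odd components $K$ and $K'$, of dimensions $r$ and $r'$, without changing the colours.

In the proof of Lemma~\ref{lem:extension}, take the same map $f_l$ for the second and third legs. These legs then keep a common basis, and the colours are preserved. The proof remains valid with $H_2\cap H_3$ in place of $H_2$ and $H_3$. Accordingly, $e(P,N)$ now counts a pair of rows of the common basis once if the label of the first is larger in at least one of these two legs.

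Form the sum $E$ as in the proof of Proposition~\ref{prop:merge}. The products of dimensions contribute $-2rr'$. The first leg contributes $rr'$, because the $\lambda_i$ are distinct. A variable of $K$ and a variable of $K'$ together contribute at least $4$ if their values differ, and at least $6$ if their values are equal.

If both variables are mixed, they contribute at least $5$. Indeed, when their values differ, the uncoloured row of the larger and the coloured row of the smaller are counted in both orders. Each odd component has a mixed variable. Otherwise its second leg would be trivial, and semistability would force its variables to be among the integers $\lambda_i$. Altogether,
\begin{equation}
E\ge-2rr'+rr'+(rr'+1)>0 .
\end{equation}
Hence $K$ and $K'$ can be merged. We obtain a symplectic solution with integer variables, and Lemma~\ref{lem:sundaram} gives $b_{\lambda,\nu}>0$. \qed

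\begin{rem}
\label{rem:limits}
If $\lambda$ has repeated parts, then blocks may be isomorphic, and the proof of Lemma~\ref{lem:nofull} breaks down. This is why part (\ref{part3}) assumes distinct parts. For orthogonal characters, the statement analogous to part (\ref{part2}) is false: the module $S_{(2,2)}\C^{2n}$ has an $O_{2n}$-invariant, whereas $\Lambda^2\C^{2n}$ has none. For the same reason, $\Lambda^2$ cannot be replaced by $\Sym^2$ in Theorem~\ref{thm:main}.
\end{rem}

\end{document}
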